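\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ev}{{\cal E}}

\begin{document}
\title{Exceedance correlations in static factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exceedance correlations that rise with the threshold are often read as a
sign that stocks become more tightly coupled in a crisis. Cizeau, Potters
and Bouchaud reproduced this rise numerically with a static one-factor
model, and attributed it to tails fatter than exponential. We derive
necessary and sufficient conditions for the exceedance correlation of this
model, with symmetric unimodal residuals, to tend to one. If the residuals
have an exponential moment, the condition is that the mean square excess of
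the market diverges, whatever the market law and the loadings. For every
heavier residual law this rule fails. For power laws, the limit jumps from
one to zero when the market exponent crosses the {\it sum} of the two
residual exponents. We compute the critical value, which can be negative,
and the exact rate of approach to one. This rate shows that the asymmetry
at high thresholds is set by the tails of the market and not by its
skewness. Finally, with bimodal residuals, a static model can imitate
{\it any} pair of continuous, non-negative, convergent upside and downside
curves beyond $\sqrt2$ standard deviations.
\end{abstract}

\section{Introduction}

The benefit of diversification depends on how stocks move together on the
worst days. A standard diagnostic is the exceedance correlation of Longin
and Solnik \cite{LS}: the correlation of two normalized returns, computed
over the days when both are beyond a threshold $\theta$. It vanishes at
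large $\theta$ for Gaussian returns. In equity data it remains large, and it
is larger for losses than for gains. These facts have been used to support
models in which correlations switch between regimes \cite{AB,AC}.

Conditioning, however, changes a measured correlation even if the underlying
law is fixed \cite{BGL}. Cizeau, Potters and Bouchaud \cite{CPB} showed that
surrogate data, built from the observed market return and independent
Student residuals, reproduce the exceedance correlations of 450 U.S.\ stocks.
They ascribed the growth with $\theta$ to tails fatter than exponential, and
the asymmetry to the negative skewness of the market. Their evidence is
numerical, and it does not say for which laws these explanations hold.

Later analytical work mostly conditions on a {\it single} variable.
Malevergne and Sornette \cite{MS1} treat the factor model conditioned on the
factor. With both variables conditioned, they report that they could obtain
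the asymptotics only in the Gaussian case. Sancetta and Satchell \cite{SS}
condition on a market fall, and identify the exponential law as the one that
keeps the correlation constant. Kalkbrener and Packham \cite{KP} truncate the
common factor of a normal variance mixture. Campbell {\it et al.}
\cite{CFKK} do compute exceedance correlations, but for the bivariate Student
law, which does not have independent additive residuals. Another line of work
concerns joint tail {\it probabilities} in factor models \cite{MS2,EOW}. The
competition between one large common factor and two large residuals, which
we use below, is known from that work and from hidden regular variation
\cite{Resnick}. Probabilities alone do not determine a conditional
correlation.

In this paper we treat the doubly conditioned correlation of the model of
\cite{CPB} analytically. We give sharp criteria for it to tend to one, in
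two cases with no regularity assumption on the market
(Theorem~\ref{th:crit}). We compute its level and asymmetry for power-law
tails (Theorem~\ref{th:power}). We then extend the central observation of
\cite{CPB} from one empirical curve to essentially all non-negative curves
at large thresholds (Theorem~\ref{th:univ}). To our knowledge these results
are new. No data or simulations are used.

\section{A static one-factor model}

\paragraph{The model:}
As in the surrogate data of \cite{CPB}, returns are
\begin{equation}
r_i=\beta_i r_m+\epsilon_i,\qquad \beta_i>0,
\end{equation}
where the market $r_m$ and the residuals $\epsilon_i$ are mutually
independent with finite variances. Brackets denote expectations,
$\av{Y;A}$ means $\av{Y\mathbf 1_A}$, and $x_\pm=\max(\pm x,0)$. We put
\[
M=r_m-\av{r_m},\qquad \xi_i=\epsilon_i/\beta_i,\qquad
\tau_i^2=\Var\xi_i,\qquad X_i=M+\xi_i .
\]
Until Section~4, each residual has a symmetric density that is
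non-increasing on $(0,\infty)$, such as a Gaussian or a Student density. The
market law is arbitrary, except that it is unbounded in the direction
considered. We describe its upper tail by
\begin{equation}
F(x)=P(M>x),\qquad U(x)=\av{(M-x)_+^2},\qquad s^2(x)=\frac{U(x)}{F(x)} .
\end{equation}
The {\it mean square excess} $s^2$ is constant for an exponential tail. It
tends to zero for a Gaussian tail, and diverges for stretched exponential,
lognormal and power-law tails. For the residuals we write
\[
G_i(x)=P(\xi_i>x),\qquad v_i(x)=\Var(\xi_i\mid\xi_i>x),
\]
with $v_i=0$ where $G_i=0$. Two stocks are called {\it identical} if $\xi_1$
and $\xi_2$ have the same law, and we then drop the index.

\paragraph{Exceedance correlations:}
Label the pair so that $\tau_1\ge\tau_2$. Both centered, unit-variance
returns exceed $\theta\geq0$ on the event
\begin{equation}
\Ev=\{X_1>t,\ X_2>\kappa t\},\qquad t=\theta\sqrt{\Var X_1},\qquad
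\kappa=\sqrt{\frac{\Var X_2}{\Var X_1}}\le1 .
\end{equation}
The number $\kappa$ is the ratio of the correlations of the two stocks with
the market. The exceedance correlation $\rho=\rho^+(\theta)$ is the
correlation of $X_1$ and $X_2$ given $\Ev$. The downside correlation
$\rho^-(\theta)$ is obtained by changing $M$ into $-M$, so it is enough to
study $\rho^+$. Unless stated otherwise, limits are taken as $t\to\infty$.

Given $M$, the event $\Ev$ has probability $H=G_1(t-M)\,G_2(\kappa t-M)$.
Given $M$ and $\Ev$, the residuals are still independent. The idiosyncratic
variance that survives the conditioning is measured by
\begin{equation}\label{eq:B}
B(t)=\av{H\,v_1(t-M)} .
\end{equation}

\paragraph{Truncated residuals:}
By Khinchine's theorem \cite{Feller}, a variable $Y\ge0$ with a
non-increasing density is the product of a uniform variable on $(0,1)$ and
an independent variable. Hence $\av Y^2\le\frac34\av{Y^2}$, that is,
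\begin{equation}\label{eq:khin}
\av{Y^2}\le4\Var Y .
\end{equation}
For either residual, $G(x)v(x)=\min_c\av{(\xi-c)^2;\xi>x}$ is
non-increasing in $x$. Applying (\ref{eq:khin}) to $\xi$ given $\xi>0$, we
find
\begin{equation}\label{eq:vlow}
v(x)\ge G(x)v(x)\ge G(0)v(0)\ge\tau^2/8\qquad(x\le0).
\end{equation}
By symmetry, $\av{\xi^2\mid\xi>x}\le\tau^2$ for $x\le0$, so that
$\av{(\xi-x)^2\mid\xi>x}\le2\tau^2+2x^2$. Combining this with
(\ref{eq:vlow}), and using (\ref{eq:khin}) when $x>0$, gives
\begin{equation}\label{eq:q}
\av{(\xi-x)^2\mid\xi>x}\le16\,v(x)+2x_-^2
\qquad\text{whenever }G(x)>0 .
\end{equation}

For identical stocks we shall also use
\[
a(x)=G(x)^2v(x),\qquad W(x)=\av{(\xi-x)_+^2}.
\]
The function $a$ is continuous and non-increasing, with $a(-\infty)=\tau^2$,
$a(0)\ge\tau^2/16$ and $a(\infty)=0$. By (\ref{eq:B}) and (\ref{eq:khin}),
\begin{equation}\label{eq:a}
B(t)=\av{a(t-M)},\qquad
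\tfrac14G(x)W(x)\le a(x)\le G(x)W(x)\quad(x\ge0).
\end{equation}

\section{Conditioning on two large returns}

\paragraph{When does the correlation tend to one?}
The answer comes from comparing $B$ with $U$. A tail $G$ is called
{\it regularly varying with exponent $\mu$} if $G(yx)/G(x)\to y^{-\mu}$ as
$x\to\infty$, for all $y>0$.

\begin{theorem}\label{th:crit}
For any market law, any loadings and any $t\ge0$,
\begin{equation}\label{eq:ceiling}
\frac1{1-\rho^2}\le16+\frac{2U(t)}{B(t)}\le16+\frac{32\,s^2(t)}{\tau_1^2}.
\end{equation}
Thus $\rho\to1$ requires $B=o(U)$, which in turn requires $s\to\infty$.
Moreover:
\begin{itemize}
\item[(a)] Suppose that $\av{e^{\gamma|\xi_i|}}<\infty$ for some $\gamma>0$
and $i=1,2$. For any market law and any loadings, $\rho\to1$ if and only if
$s\to\infty$.
\item[(b)] Suppose that the stocks are identical and $G$ is regularly varying
with exponent $\mu>2$. For any market law, $\rho\to1$ if and only if
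$B=o(U)$.
\item[(c)] Suppose that the stocks are identical and the market has a
non-increasing density on $(x_*,\infty)$. For any residual law and all
$t\ge\max(x_*,0)$,
\[
\frac{U(t)}{16B(t)}\le\frac1{1-\rho}\le16+\frac{2U(t)}{B(t)} .
\]
Again $\rho\to1$ if and only if $B=o(U)$.
\item[(d)] The hypothesis of (a) is sharp. For identical stocks whose
residual has no exponential moment, there is a market law with $s\to\infty$
and $\rho\not\to1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V=P(\Ev)\Var(X_1\mid\Ev)$. We apply (\ref{eq:q}) at $x=t-M$, multiply
by $H\le1$ and average:
\begin{equation}\label{eq:Vup}
V\le\av{(X_1-t)^2;\Ev}\le16B+2U .
\end{equation}
By conditional independence, $\Var(X_1-bX_2\mid M,\Ev)\ge v_1(t-M)$ for every
constant $b$. Therefore
\[
(1-\rho^2)V=P(\Ev)\min_b\Var(X_1-bX_2\mid\Ev)\ge B .
\]
Restricting (\ref{eq:B}) to $M>t$, where $G_2(\kappa t-M)\ge\frac12$, and
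using (\ref{eq:vlow}), we get $B\ge\tau_1^2F(t)/16$. These three inequalities
prove (\ref{eq:ceiling}), and with it the ``only if'' statements.

For the converses in (a) and (b), define
\[
c=\av{M\mid\Ev},\qquad u=\max(c,t),\qquad V_*=\av{(M-c)^2;\Ev},\qquad
Z=|\xi_1|+|\xi_2| .
\]
It suffices to show that
\begin{equation}\label{eq:goal}
\av{Z^2;\Ev}=o(V_*).
\end{equation}
Indeed, given $\Ev$, both residuals are then negligible in mean square
against the fluctuations of $M$, and so $\rho\to1$. For an irregular market,
$V_*$ can be much smaller than $U(t)$. We therefore compare it with $U$ at
the shifted point $u$. Since $H\ge\frac14$ on $M>t$,
\begin{equation}\label{eq:shift}
U(u)\le4V_* .
\end{equation}
Fix $\eta\in(0,1)$.

{\it (a)} The part of $\av{Z^2;\Ev}$ where $Z\le\eta|M-c|$ is at most
$\eta^2V_*$. On the rest of $\Ev$ we have $M>u-Z/\eta$. This is immediate if
$c\ge t$, and follows from $M>t-\xi_1$ if $c<t$. Hence
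\begin{equation}\label{eq:split}
\av{Z^2;\Ev}\le\eta^2V_*+\av{Z^2F(u-Z/\eta)} .
\end{equation}
The hypothesis $s\to\infty$ says that $F=o(U)$. By Cauchy--Schwarz,
\[
|U'(x)|=2\av{(M-x)_+}\le2\sqrt{F(x)U(x)}=o(U(x)).
\]
Thus $U(u-y)/U(u)\to1$ and $F(u-y)/U(u)\to0$ for each fixed $y\ge0$.

Choose $g>0$ with $\av{Z^2e^{gZ/\eta}}<\infty$, and then $x_1$ such that
$|U'|\le gU$ and $F\le U$ on $[x_1,\infty)$. Let $u\ge x_1$ and $y\geq 0$. If
$u-y\ge x_1$, then $F(u-y)\le U(u-y)\le e^{gy}U(u)$. Otherwise
$F(u-y)\le1\le e^{gy}U(u)/U(x_1)$. By dominated convergence, the last term of
(\ref{eq:split}) is $o(U(u))$, which is $o(V_*)$ by (\ref{eq:shift}). As
$\eta$ is arbitrary, (\ref{eq:goal}) follows.

{\it (b)} Karamata's theorem, recalled in the proof of
Theorem~\ref{th:power}, and (\ref{eq:vlow}) show that $v(x)$ and
$\av{\xi^2\mid\xi>x}$ both lie between two positive multiples of
$(1+x_+)^2$. In particular $\av{Z^2;\Ev}\le CB(t)$, with $C$ denoting
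constants that do not depend on $t$ or $\eta$. Regular variation also gives
$a(\eta x_+-1)\le C_\eta\,a(x)$ for all real $x$.

The part of $B(t)$ where $1+(t-M)_+\le\eta|M-c|$ is at most $C\eta^2V_*$.
Elsewhere $(t-M)_+\ge\eta(u-M)_+-1$, whether $c\ge t$ or $c<t$. There we have
\[
a(t-M)\le16\,a\big((t-M)_+\big)\le16\,C_\eta\,a(u-M).
\]
It follows that $B(t)\le C\eta^2V_*+16\,C_\eta B(u)$. By hypothesis and
(\ref{eq:shift}), $B(u)=o(U(u))=o(V_*)$. This proves (\ref{eq:goal}).

{\it (c)} Identical stocks are exchangeable given $\Ev$, so
\[
1-\rho=\frac{\av{(X_1-X_2)^2;\Ev}}{2V}=\frac BV .
\]
The upper bound is then (\ref{eq:Vup}). For the lower bound, $\Ev$ contains
the event $\{M>t,\ \xi_1>0,\ \xi_2>0\}$, on which $M$ and $\xi_1$ are
independent. By (\ref{eq:khin}) applied to $M-t$ given $M>t$,
\[
V\ge\tfrac14F(t)\Var(M\mid M>t)\ge U(t)/16 .
\]

{\it (d)} In the absence of an exponential moment, there are points
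$0=x_0<x_1<x_2<\cdots$ tending to infinity such that
$\gamma_n=-x_n^{-1}\log G(x_n+1)$, $n\geq1$, decreases to zero. Put
$h(x)=2\gamma_n+x^{-1/2}$ on $(x_{n-1},x_n]$, and take the symmetric market
with $F(x)=\frac12\exp(-\int_0^xh)$ for $x\ge0$. Since $h\to0$, we have
$s\to\infty$. Since $h(x)\ge x^{-1/2}$, we have $U(x)=O(xF(x))$. Also
\[
F(x_n)\le G(x_n+1)^2e^{-2\sqrt{x_n}},
\]
so $U(x_n)=o(G(x_n+1)^2)$. On the other hand, (\ref{eq:a}) gives
$B(x_n)\ge\frac12a(x_n)\ge\frac18G(x_n+1)^2$. By (\ref{eq:ceiling}),
$\rho\not\to1$.
\end{proof}

If ``growth'' is understood as convergence to one, and ``fatter than
exponential'' as $s\to\infty$, the rule proposed in \cite{CPB} is thus always
necessary. It is sufficient for all markets exactly when the residuals have
an exponential moment. The Student residuals used in \cite{CPB} do not have
one.

\paragraph{Fat-tailed residuals:}
The criterion $B=o(U)$ simplifies for regular markets. A law on $[0,\infty)$
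with tail $K>0$ is {\it subexponential} if the sum of two independent copies
has tail asymptotic to $2K$. We use two standard facts \cite{FKZ}. Such a
tail satisfies $K(x-1)\sim K(x)$. And if two independent variables have tails
$o(K)$, so does their sum.

\begin{corollary}
In case (b) or (c), suppose that $\min(1,U)$ is a subexponential tail. Then
\begin{equation}\label{eq:square}
\rho\to1\quad\Longleftrightarrow\quad G(t)\,W(t)=o\big(U(t)\big).
\end{equation}
\end{corollary}

\begin{proof}
Necessity follows from $B(t)\ge P(M\ge0)\,a(t)$ and (\ref{eq:a}). For
sufficiency, let $Y$ be independent of $M$ with tail $a/\tau^2$, so that
$B(t)=\tau^2P(M+Y>t)$. The tail of $Y$ is $o(U)$ by (\ref{eq:a}). So is that
of $M$, because $F(t)\le U(t-1)-U(t)$. Hence $B=o(U)$.
\end{proof}

The residual tail enters (\ref{eq:square}) twice, since a joint exceedance
without the market needs two large residuals. Take for instance stretched
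exponential laws, $F(x)\propto e^{-(x/\ell_m)^k}$ and
$G(x)\propto e^{-(x/\ell)^k}$ for large $x$, with $0<k<1$. Then $\rho\to1$ if
and only if $\ell_m>2^{-1/k}\ell$. The market may therefore be thinner than
the residuals, but only by this much.

\paragraph{Power-law tails:}
For power laws we can compute $\rho$ itself, with unequal stocks. Let
$P_0,P_1,P_2$ be independent Pareto variables on $[1,\infty)$ with exponents
$\alpha,\mu_1,\mu_2>2$. A Pareto variable of exponent $\alpha$ has mean and
variance
\[
m_\alpha=\frac\alpha{\alpha-1},\qquad
\omega_\alpha=\frac\alpha{(\alpha-1)^2(\alpha-2)} .
\]
Consider the vector equal to $(P_0,P_0)$ with probability $w$, and to
$(P_1,\kappa P_2)$ with probability $\bar w=1-w$. With
$d_1=m_\alpha-m_{\mu_1}$ and $d_2=m_\alpha-\kappa m_{\mu_2}$, its correlation
is
\begin{equation}\label{eq:R}
R(w)=\frac{w\,\omega_\alpha+w\bar w\,d_1d_2}
{\sqrt{(w\omega_\alpha+\bar w\omega_{\mu_1}+w\bar wd_1^2)
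(w\omega_\alpha+\bar w\kappa^2\omega_{\mu_2}+w\bar wd_2^2)}} .
\end{equation}
This function is continuous, with $R(0)=0$, $R(1)=1$, and $R(w)<1$ for $w<1$.

\begin{theorem}\label{th:power}
Let $G_1,G_2$ be regularly varying with exponents $\mu_1,\mu_2>2$, and put
$p=p(t)=G_1(t)G_2(\kappa t)/F(t)$.
\begin{itemize}
\item[(a)] If $F$ is regularly varying with exponent $\alpha>2$, then
\[
\rho=R\Big(\frac1{1+p}\Big)+o(1).
\]
So $\rho\to1$ if and only if $p\to0$. In particular, $\rho\to1$ for
$\alpha<\mu_1+\mu_2$ and $\rho\to0$ for $\alpha>\mu_1+\mu_2$.
\item[(b)] If in addition $p\to0$, then
\begin{equation}\label{eq:rate}
1-\rho\sim\frac1{2\omega_\alpha}
\left[\frac{\tau_1^2+\tau_2^2}{t^2}+p\av{(P_1-\kappa P_2)^2}\right].
\end{equation}
\item[(c)] If $p\to\infty$, then $\rho\to0$, with no regularity needed on $F$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Karamata's theorem \cite{BGT} in the following form. If $Y$ has a
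regularly varying tail of exponent larger than $2$, then the law of $Y/x$
given $Y>x$ converges to the Pareto law of that exponent, together with its
first two moments. The squares are thus uniformly integrable. Below, $\phi$
and $\psi$ are continuous functions of at most quadratic growth. We set
$\delta=\kappa/2$ and cut $\Ev$ into three pieces.

{\it Large market, $M>(1-\delta)t$.} Conditionally on this inequality,
$(M/t,\xi_1,\xi_2)$ converges to $((1-\delta)P_0,\xi_1,\xi_2)$. The event
$\Ev$ becomes $\{(1-\delta)P_0>1\}$, whose boundary has probability zero.
Given this event, $(1-\delta)P_0$ is again Pareto. Hence
\begin{equation}\label{eq:m}
\av{\phi\Big(\frac{X_1}t,\frac{X_2}t,\xi_1,\xi_2\Big);\Ev,\,M>(1-\delta)t}
=F(t)\big[\av{\phi(P_0,P_0,\xi_1,\xi_2)}+o(1)\big].
\end{equation}

{\it Intermediate market, $\delta t<M\le(1-\delta)t$.} Here $\Ev$ forces
$\xi_1>\delta t$. The average of $1+(M/t)^2+\xi_1^2+\xi_2^2$ over this piece
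is at most
\begin{equation}\label{eq:x}
F(\delta t)\av{2+\xi_1^2+\xi_2^2;\ \xi_1>\delta t}=o(F(t)).
\end{equation}

{\it Small market, $M\le\delta t$.} Here $\Ev$ forces $\xi_1>(1-\delta)t$ and
$\xi_2>(\kappa-\delta)t$. Conditionally on these two inequalities,
$(M,\xi_1,\xi_2)/t$ converges to $(0,(1-\delta)P_1,(\kappa-\delta)P_2)$, with
uniformly integrable squares. The argument that gave (\ref{eq:m}) now gives
\begin{equation}\label{eq:r}
\av{\psi\Big(\frac{X_1}t,\frac{X_2}t\Big);\Ev,\,M\le\delta t}
=G_1(t)G_2(\kappa t)\big[\av{\psi(P_1,\kappa P_2)}+o(1)\big].
\end{equation}

{\it (a)} Add the three pieces and divide by
$P(\Ev)\sim F(t)(1+p)$. The first two conditional moments of $(X_1,X_2)/t$
differ by $o(1)$ from those of the mixture with $w=1/(1+p)$. The variances of
the mixture are bounded away from zero uniformly in $w$, which proves the
claim.

{\it (b)} Let $D=X_1-X_2=\xi_1-\xi_2$, and take all moments conditionally on
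$\Ev$. Equations (\ref{eq:m})--(\ref{eq:r}) give
$\av{X_i}=O(t)$, $\Var X_i\sim\omega_\alpha t^2$, and
\begin{align*}
\av{D^2}&=\tau_1^2+\tau_2^2+t^2p\av{(P_1-\kappa P_2)^2}+o(1+t^2p),\\
\av D&=o(1)+O(tp),\qquad \av{DX_1}/t=o(1)+O(tp).
\end{align*}
The last line uses that $\xi_1-\xi_2$ is centered and independent of $P_0$ in
(\ref{eq:m}). Since $p\to0$, both $\av D^2$ and $\Cov(D,X_1)^2/\Var X_1$ are
$o(1+t^2p)$. Equation (\ref{eq:rate}) then follows from $\rho\to1$ and the
regression identity
\[
(1-\rho^2)\Var X_2=\Var D-\frac{\Cov(D,X_1)^2}{\Var X_1}.
\]

{\it (c)} Equation (\ref{eq:r}) made no use of the regularity of $F$. Now $F$
is $o(G_1G_2)$, and $G_1G_2$ is regularly varying with exponent larger than
$2$. Integrating the tail shows that
\[
\av{1+(M^2+\xi_1^2+\xi_2^2)/t^2;\ M>\delta t}=o\big(G_1(t)G_2(\kappa t)\big).
\]
Only the piece (\ref{eq:r}) survives, and $P_1$ and $P_2$ are independent.
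\end{proof}

With the residuals of \cite{CPB}, $\mu_1=\mu_2=4$, the transition takes place
at $\alpha=8$. A lognormal or stretched exponential market gives $\rho\to0$,
although every tail in the model is then fatter than exponential. At
$\alpha=8$, for identical stocks and $p\to p_\infty\in(0,\infty)$,
Eq.~(\ref{eq:R}) becomes
\[
\frac\rho{1-\rho}\to\frac6{49\,p_\infty}+\frac8{49\,(1+p_\infty)} .
\]
Every limit in $(0,1)$ thus occurs for some amplitude of the market tail.

Unequal stocks bring a new effect. For $\mu_1=\mu_2=\mu$ and $\alpha=2\mu$,
\[
\omega_\alpha+d_1d_2=\frac{\alpha}{(\alpha-1)(\alpha-2)}
\left[\frac{\kappa\mu}{\mu-1}-1\right].
\]
If $\kappa<1-1/\mu$ and $p_\infty$ is large enough, the limiting exceedance
correlation is therefore {\it negative}, even though both loadings are
positive.

\paragraph{Level and asymmetry:}
Let the residuals have Student tails, and let
$P(\pm M>x)\sim c_\pm x^{-\alpha_\pm}$ with $\alpha_\pm>2$. If
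$\alpha_\pm<\mu_1+\mu_2-2$, the first term of (\ref{eq:rate}) dominates. For
identical stocks with unconditional correlation $\rho_0$, we have
$\tau^2/t^2=(1-\rho_0)/\theta^2$, and so
\begin{equation}\label{eq:level}
1-\rho^\pm(\theta)\sim
\frac{(\alpha_\pm-1)^2(\alpha_\pm-2)}{\alpha_\pm}\,\frac{1-\rho_0}{\theta^2}.
\end{equation}
Neither the amplitudes $c_\pm$ nor the shape of the residual law appears. For
any pair of stocks, (\ref{eq:rate}) yields
\begin{equation}\label{eq:asym}
\frac{1-\rho^-(\theta)}{1-\rho^+(\theta)}\to
\begin{cases}
\omega_{\alpha_+}/\omega_{\alpha_-}&\text{if }\alpha_\pm<\mu_1+\mu_2-2,\\
c_+/c_-&\text{if }\mu_1+\mu_2-2<\alpha_+=\alpha_-<\mu_1+\mu_2 .
\end{cases}
\end{equation}
Since $\omega_\alpha$ decreases with $\alpha$, in the first regime the side
with the smaller exponent is eventually the more correlated one. If the two
exponents are equal, the ratio tends to one however unequal the amplitudes
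are.

The skewness does not enter (\ref{eq:asym}). When $\alpha_\pm>3$, mixing the
market law with a bounded centered law can give the third moment either sign,
without changing $\alpha_\pm$ or $c_+/c_-$. Negative skewness is thus neither
necessary nor sufficient for $\rho^->\rho^+$ at high thresholds. This does
not exclude that it drives the asymmetry at the moderate thresholds examined
in \cite{CPB}.

\section{Prescribed exceedance curves}

We now reverse the question and ask which curves a static model can produce.
The residuals remain symmetric and independent, but they need no longer be
unimodal.

\begin{theorem}\label{th:univ}
Let $\rho_0\in(0,1)$, $\eta\in(0,1)$, and
$\theta_0>\sqrt{\rho_0}+\sqrt{1-\rho_0}$; any $\theta_0>\sqrt2$ qualifies.
Let $\varphi_\pm:[\theta_0,\infty)\to[0,1]$ be continuous functions with
limits at infinity. There is a static one-factor model with identical stocks
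and unconditional correlation $\rho_0$ such that
\[
|\rho^\pm(\theta)-\varphi_\pm(\theta)|\leq\eta
\qquad\text{for all }\theta\ge\theta_0 .
\]
The market and the residuals can be chosen to have exponential moments, and
the market to have skewness smaller than $\eta$ in absolute value.
\end{theorem}

\begin{proof}
The idea is to make $\rho$ a function of the local decay rate of the market
tail, and then to choose this rate threshold by threshold.

{\it A reference family.} Let $N_1,N_2$ be independent standard Gaussians,
and reweight their law by $e^{\lambda\min(N_1,N_2)}$, with $\lambda>0$. Put
$\Delta=N_1-N_2$. Since $\min(N_1,N_2)=(N_1+N_2-|\Delta|)/2$, and $N_1+N_2$
is independent of $\Delta$, the variable $T=\lambda|\Delta|/2$ has density
proportional to $e^{-y-y^2/\lambda^2}$ on $y>0$. The sign of $\Delta$ is fair
and independent of $T$. For an independent standard exponential $Y$, the
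vector
\begin{equation}\label{eq:ref}
(Y/\lambda+\Delta_+,\ Y/\lambda+\Delta_-)
\end{equation}
has correlation
\[
\Gamma(\lambda)=\frac{1-\av T^2}{1-\av T^2+2\av{T^2}} .
\]
As $\lambda$ goes from $0$ to $\infty$, the law of $T$ increases strictly in
likelihood ratio order, from the point mass at $0$ to the standard
exponential. So $\av T$ increases from $0$ to $1$, and $\av{T^2}$ from $0$ to
$2$. Hence $\Gamma$ is a continuous decreasing bijection from $(0,\infty)$
onto $(0,1)$.

{\it Construction.} Clip $\varphi_\pm$ to $[\eta/2,1-\eta/2]$. It suffices to
approximate the clipped functions within $\eta/2$. Put $m=\sqrt{\rho_0}$,
$n=\sqrt{1-\rho_0}$, and
\[
\lambda_\pm(x)=\Gamma^{-1}\big(\varphi_\pm(\max(x+n,\theta_0))\big).
\]
These functions are continuous, have limits at infinity, and take values in
some interval $[\lambda_*,\lambda^*]\subset(0,\infty)$. For small $\delta>0$,
define the market $M_\delta$ and the residuals by
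\[
P(\pm M_\delta>x)=\frac12\exp\Big(-\frac1\delta\int_m^x\lambda_\pm\Big)
\quad(x\ge m),\qquad \xi_i=n_\delta S_i+\delta N_i .
\]
Here the $S_i$ are fair signs, the $N_i$ are standard Gaussians, and all
variables are independent. We fix $n_\delta>0$ by
$n_\delta^2+\delta^2=(1-\rho_0)\Var(M_\delta)/\rho_0$, so that the returns
$X_i=M_\delta+\xi_i$ have correlation exactly $\rho_0$. All these laws have
exponential moments. As $\delta\to0$, the moments of $M_\delta$ tend to those
of a fair choice of $\pm m$. Therefore its mean and skewness tend to zero,
$n_\delta\to n$, and $\Var X_i\to1$.

{\it Convergence.} By reflection we need only consider $\rho^+$. Take any
sequence $\delta\to0$, and thresholds $\theta_\delta\geq\theta_0$ converging
to some $\theta_\infty\in[\theta_0,\infty]$. We show that
$\rho^+(\theta_\delta)\to\varphi_+(\theta_\infty)$. Since $[\theta_0,\infty]$
is compact and $\varphi_+$ is continuous on it, this gives uniform
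convergence.

Let $F$ be the tail of $M_\delta$, and set
\[
t=\av{M_\delta}+\theta_\delta\sqrt{\Var X_1},\qquad x_\delta=t-n_\delta,
\qquad \lambda=\Gamma^{-1}(\varphi_+(\theta_\infty)).
\]
Then $x_\delta\to\theta_\infty-n>m$. From the definition of $M_\delta$, and
from $F\le2F(m)$, we have for all real $y$ and all $z\ge0$
\begin{equation}\label{eq:local}
\frac{F(x_\delta+\delta y)}{F(x_\delta)}\to e^{-\lambda y},\qquad
\frac{F(x_\delta+\delta(z-y))}{F(x_\delta)}\le2e^{-\lambda_*z+\lambda^*|y|},
\end{equation}
the bound holding as soon as $x_\delta>m$. Put
$Q=(\min(X_1,X_2)-t)/\delta$ and $\Delta=(\xi_1-\xi_2)/\delta$. Then
$\Ev=\{Q>0\}$ and $(X_1-t,X_2-t)/\delta=(Q+\Delta_+,Q+\Delta_-)$.

If $S_1=S_2=1$, then $\Delta=N_1-N_2$, and by (\ref{eq:local})
\[
\frac{P(Q>z\mid\xi_1,\xi_2)}{F(x_\delta)}
=\frac{F\big(x_\delta+\delta(z-\min N_i)\big)}{F(x_\delta)}
\to e^{-\lambda z}\,e^{\lambda\min N_i}.
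\]
The left side is at most $2e^{-\lambda_*z+\lambda^*\max|N_i|}$, which is
integrable against any polynomial in $z$ and the $N_i$.

If some $S_i=-1$, then $\min\xi_i\le-n_\delta+\delta\max N_i$, and the same
bound holds with an extra factor $e^{-2\lambda_*n_\delta/\delta}$. Since
$|\Delta|\le2n_\delta/\delta+|N_1-N_2|$, these configurations contribute only
$O(\delta^{-2}e^{-2\lambda_*n_\delta/\delta})F(x_\delta)=o(F(x_\delta))$ to
the moments on $\Ev$ of order at most two.

By dominated convergence, the first two moments of
$(Q+\Delta_+,Q+\Delta_-)$ given $\Ev$ tend to those of (\ref{eq:ref}). Thus
$\rho^+(\theta_\delta)\to\Gamma(\lambda)=\varphi_+(\theta_\infty)$.
\end{proof}

The target curves may rise, fall or oscillate, and the two sides can be
chosen independently. In particular they can be the curves of any regime
switching model, provided that these are continuous, non-negative and
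convergent. The theorem is a statement about what the curves can identify,
and the construction is not meant as a calibration: its laws are bimodal and
its exceedances are extremely rare. It says nothing about thresholds below
$\theta_0$.

\section{Conclusion}

The exceedance correlation of a static one-factor model is decided by a
competition between one large market move and two large residuals. For
symmetric unimodal residuals with an exponential moment, it tends to one
exactly when the mean square excess of the market diverges. For fat-tailed
residuals the market must win a more demanding comparison,
Eq.~(\ref{eq:square}), which for power laws puts the transition at
$\alpha=\mu_1+\mu_2$. Equations (\ref{eq:rate})--(\ref{eq:asym}) give the
level and the asymmetry at high thresholds, which \cite{CPB} could study only
through surrogate data. Beyond $\sqrt2$ standard deviations, no continuous,
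non-negative and convergent curve can by itself show that correlations change
in time. Such a conclusion needs further assumptions on the laws involved.

Two questions remain open. For unequal stocks with residuals lying between
power laws and exponentials, we have only the necessary condition
(\ref{eq:ceiling}). We have also not determined when the exceedance
correlation is monotone in the threshold.

\end{document}
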